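# A short proof of the Birman–Menasco theorem on transverse 3-braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birman and Menasco exhibited infinitely many pairs of closed 3-braids that have the same knot type and self-linking number but are not transversely isotopic. We give a short proof for all of their examples. The obstruction is the Bennequin inequality, applied in a covering space of the knot complement.

## 1. Introduction

For integers $p,q,r>1$, let $T_+$ and $T_-$ be the transverse closures of
$$\sigma_1^{2p+1}\sigma_2^{2r}\sigma_1^{2q}\sigma_2^{-1}\qquad\text{and}\qquad \sigma_1^{2p+1}\sigma_2^{-1}\sigma_1^{2q}\sigma_2^{2r}.$$

**Theorem 1.** *The knots $T_+$ and $T_-$ have the same oriented knot type, of braid index 3, and the same self-linking number $2p+2q+2r-3$. They are transversely isotopic if and only if $r=p+1$. In particular, infinitely many transverse knot types of braid index 3 are not transversely simple.*

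This is the main theorem of Birman and Menasco [BM3, Theorem 3]. Their hypothesis is printed as $p+1\ne q\ne r$, and it must be read as including $p+1\neq r$. For instance, $(p,q,r)=(2,2,3)$ gives conjugate braids (see §6, and compare [KL] and [BM4, Lemma 1]). Theorem 1 covers every triple $p,q,r>1$ for which their conclusion is true.

**Previous work.** The proof in [BM3] adapts the Markov theorem without stabilization [BM2] to transverse isotopies. It also uses the transverse Markov theorem [OSh], the classification of links that are closed 3-braids [BM1], and the analysis of flypes in [KL].

Other non-simple knots were found using convex surfaces [EH] and knot Floer homology [NOT, OS]. The Birman–Menasco pairs have been hard to separate by invariants; see [BM4, HKP, LNS]. The theory of rectangular diagrams gives an algorithm for comparing any given pair [Dy, DP]. I know of no proof for this family other than the original one.

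**What is new.** The contribution of this paper is the proof. It uses no Markov theorem, no classification of 3-braids and no Floer homology. Its main step is a general inequality, Proposition 2, which bounds the self-linking numbers of curves in the complement of a transverse knot.

In outline, the obvious Seifert surface of $T_+$ contains a curve $\gamma$ with surface framing $-2$ that is transverse with $sl=-1$. On the surface of $T_-$, the same is true of the reversed curve $-\gamma$. If $T_+$ and $T_-$ were transversely isotopic, both orientations would be realized with $sl=-1$ in one knot complement. We lift the two curves far apart in a covering space, where they are boundary components of a surface that violates the Bennequin inequality.

Three ideas are borrowed.

- The use of the smooth symmetry group of the knot follows [NOT, OS, DS].
- Lemma 3 is a variant of Colin's gluing theorem ([Co], [HKM, Theorem 1.6]). We prove it directly.
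- The annulus around $\gamma$ has boundary components with self-linking numbers $-1$ and $-3$. The same asymmetry appears in the last step of [BM3].

## 2. Conventions and quoted results

We work in the standard contact sphere $(S^3,\xi)$, which is the standard $\mathbb R^3$ with a point added. The braid axis $A$ is a transverse unknot with $sl=-1$, and
$$(S^3\setminus A,\xi)=\big(\mathbb C\times S^1,\ \ker(d\theta+|w|^2\,d\arg w)\big).\tag{1}$$
The *pages* are the planes $\theta=\text{const}$. A closed braid becomes transverse after rescaling $w\mapsto\varepsilon w$. Its transverse type depends only on its conjugacy class, and $sl$ is the exponent sum minus the number of strands.

Transverse curves are always positively transverse. Transverse isotopies extend to ambient contact isotopies. See [Ge] for such basic facts.

Let $S$ be a compact oriented surface with transverse boundary in a contact 3-manifold, and let $v$ be a nowhere zero section of $\xi|_S$. Then $sl(\partial S)$ is the total twisting of $v$ along $\partial S$ relative to the framing given by $S$. For generic $S$, let $d_\pm$ be the sum of the indices of the characteristic foliation at the positive, respectively negative, tangencies with $\xi$. Then $\chi(S)=d_++d_-$ and $sl(\partial S)=-d_++d_-$. Hence
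$$sl(\partial S)=-\chi(S)\quad\text{if $S$ has no negative tangency with }\xi.\tag{2}$$

We quote five classical results.

**(A)** (Bennequin [Be], Eliashberg [E1, E2].) The sphere $(S^3,\xi)$ is tight. In a tight contact 3-manifold, $sl(\partial S)\le-\chi(S)$ for every compact connected oriented surface $S$ with nonempty transverse boundary.

**(B)** (Eliashberg [E1].) A tight contact structure on a 3-ball is determined, up to isotopy relative to the boundary, by its germ along the boundary. Applied to the complementary ball, this shows that any two contact embeddings of a closed ball in $S^3$ differ by a contactomorphism of $S^3$.

**(C)** (Eliashberg [E2].) A transverse unknot in $S^3$ with $sl=-1$ is transversely isotopic to $A$. By (1), the universal cover of its complement is therefore the standard $\mathbb R^3$.

**(D)** (Giroux [Gi].) After a $C^\infty$-small perturbation, a closed oriented surface is transverse to a contact vector field. The same then holds for a compact oriented surface with boundary, with the boundary allowed to move, since it is contained in a closed surface.

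**(E)** (Boileau–Zimmermann [BZ].) Let $K$ be a Montesinos knot with three rational tangles, whose denominators $x,y,z$ are distinct and satisfy $1/x+1/y+1/z<1$. Up to isotopy of pairs, the diffeomorphisms of $(S^3,K)$ preserving the orientation of $S^3$ form a group of order two.

Statement (E) is the special case of the computation in [BZ] in which no permutation of the tangles is possible. It is a statement of smooth topology only.

Finally, a Seifert surface $F$ of a transverse knot $T$ with $sl(T)=-\chi(F)$ has minimal genus, by (A). By the loop theorem, its interior $\mathring F$ is $\pi_1$-injective in $S^3\setminus T$.

## 3. An inequality in the knot complement

**Proposition 2.** *Let $T\subset S^3$ be a transverse knot such that every covering space of $X=S^3\setminus T$ is tight. Let $F$ be a Seifert surface with $sl(T)=-\chi(F)$. Let $\gamma\subset\mathring F$ be a nonseparating simple closed curve, transverse to $\xi$, with surface framing $f$ relative to its Seifert framing. If a transverse knot $c\subset X$ is smoothly isotopic in $X$ to $-\gamma$, then*
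$$sl(\gamma)+sl(c)\le 2f.$$

*Proof.* Fix an isotopy $c_t$ in $X$ from $-\gamma$ to $c$. Remove a thin collar from $F$ to get a surface $F_0\supset\gamma$ whose boundary $T_0$ is transversely isotopic to $T$ and misses every $c_t$.

Intersection number with $\gamma$ is a surjection $\pi_1F_0\to\mathbb Z$. Regard its kernel as a subgroup of $\pi_1X$, and let $\hat X\to X$ be the corresponding cover. Since $F_0$ is $\pi_1$-injective, one component of its preimage is the infinite cyclic cover of $F_0$. This is a chain of copies of $F_0$ cut along $\gamma$, joined along lifts $\gamma_n$ of $\gamma$, $n\in\mathbb Z$. Let $S_n$ be the part between $\gamma_0$ and $\gamma_n$. With suitable indexing, for $n>0$,
$$\partial S_n=\gamma_n\cup(-\gamma_0)\cup(n\text{ lifts of }T_0),\qquad \chi(S_n)=n\chi(F).$$

Lift $c_t$ to an isotopy starting at $-\gamma_0$ and ending at a lift $\hat c$ of $c$. Extend it to an ambient isotopy $\Phi_t$ of $\hat X$, supported in a compact set that misses the preimage of $T_0$. Only finitely many $\gamma_n$ meet this compact set. So for large $n$ the embedded surface $S=\Phi_1(S_n)$ has transverse boundary
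$$\partial S=\gamma_n\cup\hat c\cup(n\text{ lifts of }T_0).$$

Compute $sl(\partial S)$ using the lift of a nowhere zero section of $\xi$ over $S^3$. Each component of $\partial S$ projects diffeomorphically to a knot $k\subset S^3$. It contributes $sl(k)$ minus the framing of $k$ induced by $S$. That framing is $0$ for $T_0$ and $f$ for $\gamma$. It is also $f$ for $c$, because the surfaces $\Phi_t(S_n)$ frame the knots $c_t$ continuously. Thus (A), applied in $\hat X$, gives
$$n\,sl(T)+\big(sl(\gamma)-f\big)+\big(sl(c)-f\big)\le-n\chi(F).$$
The terms involving $n$ cancel. ∎

## 4. A gluing lemma

Call a connected contact 3-manifold *universally standard* if every compact subset of its universal cover has a neighbourhood with a contact embedding in $(S^3,\xi)$. An overtwisted disc lifts to the universal cover, so all covering spaces of such a manifold are tight.

**Lemma 3.** *Let $\Sigma\subset S^3$ be a compact oriented surface without closed components, transverse to a contact vector field. Put $X=S^3\setminus\partial\Sigma$, with universal cover $\tilde X$. Suppose that:*

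1. *each component $P$ of the preimage of $\mathring\Sigma$ in $\tilde X$ is a plane;*
2. *each compact subset of such a $P$ lies in the interior of a disc $D\subset P$ with transverse boundary and $sl(\partial D)=-1$;*
3. *$S^3\setminus\Sigma$ is universally standard.*

*Then $X$ is universally standard.*

*Proof.* The planes cut $\tilde X$ into closed *chambers*. By van Kampen's theorem, the chambers are simply connected and are arranged in a tree. So the interior of each chamber is the universal cover of $S^3\setminus\Sigma$. A compact set $C\subset\tilde X$ lies in a connected union $Y$ of finitely many chambers. We embed a neighbourhood of $C$ in $S^3$ by induction on the number of chambers in $Y$.

Suppose $Y$ is a single chamber. Lift the contact vector field, and multiply its Hamiltonian by a suitable compactly supported function equal to $\pm1$ near $C\cap\partial Y$. This gives a contact vector field pointing into $Y$ along $C\cap\partial Y$. Its flow for a short time moves $C$ into the interior of $Y$, where hypothesis 3 applies.

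Otherwise some plane $P$ divides $Y$ into two smaller connected unions of chambers. Let $Z_1,Z_2$ be the two closed sides of $P$ in $\tilde X$. Choose a disc $D$ as in hypothesis 2, with $C\cap P\subset\mathring D$. By induction there are contact embeddings
$$f_i:O_i\to S^3,\qquad O_i\text{ an open neighbourhood of }(C\cap Z_i)\cup D,\quad i=1,2.$$
Apply (B) to a thin ball around $D$. After composing $f_2$ with a contactomorphism, we may assume that $f_1=f_2$ near $D$.

Put $\Delta=f_1(D)$. Then $\partial\Delta$ is a transverse unknot with $sl=-1$. By (C), the universal cover of $S^3\setminus\partial\Delta$ is the standard $\mathbb R^3$. The lifts of $\mathring\Delta$ divide it into disjoint sheets, each a copy of $S^3\setminus\Delta$. Fix one lift $\tilde\Delta$. Let $W_1,W_2$ be the two sheets adjacent to it, with $W_i$ on the side corresponding to $Z_i$.

Choose an open neighbourhood $O$ of $C$ with $O\cap Z_i\subset O_i$ and $O\cap P\subset\mathring D$. Since $f_i$ is injective, it maps $(O\cap Z_i)\setminus P$ into $S^3\setminus\Delta$. Lift this map to $W_i$, and lift $f_1|_{O\cap P}$ to $\tilde\Delta$. Near $O\cap P$ these three maps together form a lift of $f_1=f_2$, and their images are pairwise disjoint. They therefore define a contact embedding $O\to\mathbb R^3\subset S^3$. ∎

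**Corollary 4.** *If $U\subset S^3$ is a transverse unlink whose components all have $sl=-1$, then $S^3\setminus U$ is universally standard.*

*Proof.* Let $\Sigma$ be a union of disjoint discs bounded by $U$, perturbed as in (D). The perturbation changes $U$ only by a transverse isotopy. Hypothesis 1 of Lemma 3 is clear, and slightly shrinking the discs gives hypothesis 2. Hypothesis 3 holds because $S^3\setminus\Sigma$ is a simply connected open subset of $S^3$. ∎

## 5. The Seifert surfaces

Put $a_1=\sigma_1$, $a_2=\sigma_2$ and $a_3=\sigma_2\sigma_1\sigma_2^{-1}$. Place the three strands at the cube roots of unity $w_1,w_2,w_3$. Number these so that $a_j$ is the positive half-twist along the segment $[w_j,w_{j+1}]$, with indices taken mod 3.

For $x,y,z\ge1$, the closure of $a_1^xa_2^ya_3^z$ bounds its usual Bennequin surface $F=F(x,y,z)$ [Be]. It is built from three discs $D_j$, where $D_j$ is the closure in $S^3$ of $\{tw_j:t\ge1\}\times S^1$. As $\theta$ increases, we attach three groups of positively half-twisted bands:

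- $x$ bands from $D_1$ to $D_2$;
- then $y$ bands from $D_2$ to $D_3$;
- then $z$ bands from $D_3$ to $D_1$.

The free edges of the bands are positively transverse to the pages and merge smoothly into the circles $\partial D_j$. Each band has exactly one tangency with the pages, and it is positive.

Each $D_j$ is tangent to $\xi$ only at its centre, and positively. On the bands, rescaling $w\mapsto\varepsilon w$ makes $\xi$ as close to the pages as we like. So we may assume:

> **(P)** $F$ has no negative tangency with $\xi$. The circles $\partial D_j$ and the free edges of the bands are positively transverse to $\xi$.

These conditions are open. By (D), we may also assume that $F$ is transverse to a contact vector field.

### Circuits

Choose one band from each group. Together with the three discs, these bands form an annulus. Call its core a *circuit*. An oriented circuit is *forward* if it visits $D_1,D_2,D_3$ in this cyclic order, and *backward* otherwise.

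**Lemma 5.** *A forward circuit has surface framing $-2$, and is isotopic in $\mathring F$ to a transverse unknot with $sl=-1$.*

*Proof.* The annulus is bounded by the closure of $a_1a_2a_3=\sigma_1\sigma_2^2\sigma_1\sigma_2^{-1}$. The first strand runs $w_1\to w_2\to w_3\to w_1$. It closes to a 1-braid, which is an unknot with $sl=-1$. Push it slightly into the annulus to get the required curve.

This boundary component has linking number $2$ with the other one. The two run in opposite directions along the annulus, so the framing is $-2$. ∎

### The pretzel picture

Let $Q_k$ be a box containing a left and a right rectangle joined by $k$ parallel half-twisted bands. This is the checkerboard surface of a vertical twist region with $k$ crossings. It is invariant under the half-turns about the three axes of the box.

The three groups of bands of $F$ lie in boxes $Q_x,Q_y,Q_z$. Replacing each box by $Q_1$ leaves an unknotted annulus with two full twists, by Lemma 5. The three copies of $Q_1$ account for three of its four half-twists. Straighten this annulus, carrying the boxes along. Then $F$ becomes the ring of four boxes $Q_x,Q_y,Q_z,Q_1$, which is a checkerboard surface of the pretzel link $P(x,y,z,1)$.

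This picture shows three things.

**(i)** The surface $F$ deformation retracts to a graph in the projection plane. So $\pi_1(S^3\setminus F)$ is free of rank $b_1(F)=x+y+z-2$.

**(ii)** Let $\iota$ be the half-turn of $S^3$ about the circle through the left–right axes of the four boxes. It preserves $F$ and reverses the orientation of $F$. It takes forward circuits to forward circuits.

**(iii)** There is an orientation-preserving diffeomorphism $h$ of $S^3$ taking $F(x,y,z)$ to $F(z,y,x)$ as oriented surfaces, and taking forward circuits to backward circuits. Indeed, turning the diagram over reverses the cyclic order of the boxes. If this gives the wrong orientation of the surface, compose with $\iota$.

### The complement

**Lemma 6.** *If $T=\partial F$ is a knot, then $S^3\setminus T$ is universally standard.*

*Proof.* We check the hypotheses of Lemma 3 for $\Sigma=F$.

*Hypothesis 1.* By (P) and (2), $sl(T)=-\chi(F)$. So $\mathring F$ is $\pi_1$-injective, and the components of its preimage are planes.

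*Hypothesis 2.* The universal cover of $F$ is a tree of discs and bands. A compact subset of its interior lies in the interior of a finite connected union of discs and bands, in which each band comes with both its end discs. This union is a disc. Shrink it slightly. By (P) it has transverse boundary and no negative tangency, so its boundary has $sl=-1$ by (2).

*Hypothesis 3.* A compact subset of the universal cover of $S^3\setminus F$ lies in the universal cover of $S^3\setminus N$, for some thin closed regular neighbourhood $N$ of $F$. So it suffices to show that $S^3\setminus N$ is universally standard. We do this by finding a suitable unlink in $N$.

Build $F$ from the annulus $F(1,1,1)$ by adding $m=x+y+z-3$ bands, each next to an existing band of the same group. Each addition is a plumbing of a Hopf annulus [St]. Let $u_0$ be the forward circuit in $F(1,1,1)$, and let $u_i$ be the core of the $i$th Hopf annulus. The curves $u_0,\dots,u_m$ are unknots and form a basis of $H_1(F)$.

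For $i\ge1$, the curve $u_i$ passes through two adjacent bands. With their two end discs, these bands form an annulus bounded by two closed 1-braids. As in Lemma 5, we may therefore isotope every $u_i$ in $F$ to a transverse curve with $sl=-1$.

Now push $u_i$ off $F$ to height $t_i$, where $0=t_0<|t_1|\ll\dots\ll|t_m|\ll1$. Choose the sign of $t_i$ so that $u_i$ moves to the side on which the $i$th Hopf annulus was plumbed. We get a transverse link $U\subset N$ whose components have $sl=-1$.

The smooth type of $U$ depends only on the isotopy classes of the $u_i$ in $F$ and on the order of the heights. So we may determine it using the original cores. For these, the $i$th plumbing sphere, slightly displaced, separates the pushed-off $u_i$ from $u_0,\dots,u_{i-1}$. Hence $U$ is an unlink.

By (i), the map $\pi_1(S^3\setminus N)\to\pi_1(S^3\setminus U)$ is a homomorphism between free groups of rank $m+1$. By Alexander duality it is an isomorphism on $H_1$. Its image is therefore free of rank exactly $m+1$. Finitely generated free groups are Hopfian, so the map is injective. Thus the universal cover of $S^3\setminus N$ embeds in that of $S^3\setminus U$, and Corollary 4 finishes the proof. ∎

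## 6. Proof of Theorem 1

Put $(x,y,z)=(2p+1,\,2r-1,\,2q)$. The braid defining $T_+$ equals $a_1^xa_2^ya_3^z$. The braid defining $T_-$ is conjugate to
$$\sigma_1^{z}\sigma_2^{y+1}\sigma_1^{x}\sigma_2^{-1}=a_1^za_2^ya_3^x.$$
So we may take $T_+=\partial F_+$ and $T_-=\partial F_-$, where $F_+=F(x,y,z)$ and $F_-=F(z,y,x)$. Both are knots, since $x$ and $y$ are odd and $z$ is even.

**The classical invariants.** Both knots have $sl=x+y+z-3=2p+2q+2r-3$. By (iii) they have the same oriented knot type. It is $P(x,y,z,1)$, a Montesinos knot with denominators $x,y,z$, and
$$\tfrac1x+\tfrac1y+\tfrac1z\le\tfrac15+\tfrac13+\tfrac14<1.$$
Its double branched cover is Seifert fibred over a hyperbolic orbifold, so it has infinite fundamental group. The double branched cover of a knot of braid index at most 2 is $S^3$ or a lens space. Hence the braid index is 3.

**The case $r=p+1$.** Here $x=y$. Conjugation by $\sigma_2\sigma_1$ permutes $a_1,a_2,a_3$ cyclically. So $a_1^xa_2^xa_3^z$ is conjugate to $a_2^xa_3^xa_1^z$, and hence to $a_1^za_2^xa_3^x$. Thus $T_+$ and $T_-$ are transversely isotopic.

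**The case $r\ne p+1$.** Now $x,y,z$ are distinct, so (E) applies. By (ii), $\iota$ reverses the orientation of $T_+$, so it represents the nontrivial symmetry. Consequently, a diffeomorphism of $(S^3,T_+)$ that preserves both orientations is isotopic to the identity as a map of pairs.

By Lemma 5, choose a forward circuit $\gamma\subset \mathring F_+$ that is transverse with $sl(\gamma)=-1$. It is nonzero in $H_1(F_+)$, hence nonseparating. By (iii), $-h(\gamma)$ is a forward circuit of $F_-$. By Lemma 5 again, it is isotopic in $\mathring F_-$ to a transverse knot $\gamma'$ with $sl(\gamma')=-1$.

Suppose that $T_+$ and $T_-$ are transversely isotopic. Then some contactomorphism $g$ of $S^3$ takes $T_-$ to $T_+$ as oriented knots. The knot $c=g(\gamma')$ is transverse with $sl(c)=-1$, and it is smoothly isotopic to $-gh(\gamma)$ in $S^3\setminus T_+$. The diffeomorphism $gh$ of $(S^3,T_+)$ preserves both orientations, so it is isotopic to the identity. Therefore $c$ is smoothly isotopic to $-\gamma$ in $S^3\setminus T_+$.

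By Lemma 6, every covering space of $S^3\setminus T_+$ is tight. Proposition 2, with $f=-2$, now gives
$$-2=sl(\gamma)+sl(c)\le-4,$$
a contradiction. So $T_+$ and $T_-$ are not transversely isotopic.

Finally, the self-linking numbers of these examples are unbounded, so they give infinitely many transverse knot types. ∎

## References

- [Be] D. Bennequin, Entrelacements et équations de Pfaff, *Astérisque* 107–108 (1983), 87–161.
- [BM1] J. Birman, W. Menasco, Studying links via closed braids III, *Pacific J. Math.* 161 (1993), 25–113.
- [BM2] J. Birman, W. Menasco, Stabilization in the braid groups I: MTWS, *Geom. Topol.* 10 (2006), 413–540.
- [BM3] J. Birman, W. Menasco, Stabilization in the braid groups II: Transversal simplicity of knots, *Geom. Topol.* 10 (2006), 1425–1452.
- [BM4] J. Birman, W. Menasco, A note on closed 3-braids, arXiv:0802.1072.
- [BZ] M. Boileau, B. Zimmermann, Symmetries of nonelliptic Montesinos links, *Math. Ann.* 277 (1987), 563–584.
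- [Co] V. Colin, Recollement de variétés de contact tendues, *Bull. Soc. Math. France* 127 (1999), 43–69.
- [Dy] I. Dynnikov, Transverse-Legendrian links, arXiv:1911.11806.
- [DP] I. Dynnikov, M. Prasolov, An algorithm for comparing Legendrian knots, arXiv:2309.05087.
- [DS] I. Dynnikov, V. Shastin, Distinguishing Legendrian knots with trivial orientation-preserving symmetry group, arXiv:1810.06460.
- [E1] Y. Eliashberg, Contact 3-manifolds twenty years since J. Martinet's work, *Ann. Inst. Fourier* 42 (1992), 165–192.
- [E2] Y. Eliashberg, Legendrian and transversal knots in tight contact 3-manifolds, in *Topological Methods in Modern Mathematics*, Publish or Perish, 1993, 171–193.
- [EH] J. Etnyre, K. Honda, Cabling and transverse simplicity, *Ann. of Math.* 162 (2005), 1305–1333.
- [Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.
- [Gi] E. Giroux, Convexité en topologie de contact, *Comment. Math. Helv.* 66 (1991), 637–677.
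- [HKM] K. Honda, W. Kazez, G. Matić, Convex decomposition theory, arXiv:math/0102022.
- [HKP] S. Harvey, K. Kawamuro, O. Plamenevskaya, On transverse knots and branched covers, arXiv:0712.1557.
- [KL] K. H. Ko, S. J. Lee, Flypes of closed 3-braids in the standard contact space, *J. Korean Math. Soc.* 36 (1999), 51–71.
- [LNS] R. Lipshitz, L. Ng, S. Sarkar, On transverse invariants from Khovanov homology, arXiv:1303.6371.
- [NOT] L. Ng, P. Ozsváth, D. Thurston, Transverse knots distinguished by knot Floer homology, arXiv:math/0703446.
- [OS] P. Ozsváth, A. Stipsicz, Contact surgeries and the transverse invariant in knot Floer homology, arXiv:0803.1252.
- [OSh] S. Orevkov, V. Shevchishin, Markov theorem for transversal links, *J. Knot Theory Ramifications* 12 (2003), 905–913.
- [St] J. Stallings, Constructions of fibred knots and links, *Proc. Sympos. Pure Math.* 32, Part 2 (1978), 55–60.
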